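\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Aq}{\mathcal{A}^{\mathrm{quad}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
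\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Intermediate Casimirs and centralizers]{Intermediate Casimirs, Dynkin diagrams and the centralizers of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\mathfrak{su}(2)$, the intermediate Casimir elements generate the centralizer of any tensor product of irreducible representations. We study this property for every simple Lie algebra and for tensor products of arbitrary (possibly different) irreducible representations, each repeated sufficiently many times. We prove that it always holds, except possibly for one family of representations of $F_4$. For $\fsl_m$, Casimirs involving at most three factors are enough. We then determine exactly, from the Dynkin diagram, when two factors are enough and when the quadratic Casimir is enough. This classifies the families of representations for which the braid group is in Schur--Weyl duality with the quantum group on all large tensor products. For minuscule representations in simply-laced type, we prove generation for any number of factors.
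\end{abstract}

\maketitle

\section{Introduction}

This paper determines to what extent the intermediate Casimir elements of a simple Lie algebra $\g$ generate the centralizer of $\g$ in a tensor product of irreducible representations.

On the side of the Racah algebra, the answer is known for $\g=\fsl_2$. Cramp\'e, Poulain d'Andecy and Vinet showed that the intermediate Casimirs generate the centralizer of any three spins \cite{CPV}, and this holds for any number of spins \cite{CGPV}. This first fundamental theorem is the reason why these centralizers are quotients of Racah algebras. The extension to other Lie algebras, starting with $\mathfrak{su}(m)$, is raised as a problem in \cite{CPV}. It cannot be literal: on two factors the intermediate Casimirs commute, while in higher rank a two-fold tensor product usually has multiplicities.

On the side of the Schur--Weyl duality, the quadratic Casimirs are the infinitesimal form of the pure braid group. The braid group is known to generate the centralizer of $U_q(\g)$ on the tensor powers of a few representations. These are the vector representations of types $A$, $B$, $C$, the representations of $\fsl_2$ and the $7$-dimensional representation of $G_2$ \cite{Jimbo,LZ,MW}, and the spin representations of type $B$ \cite{W2}. For the smallest representations of $E_6$ and $E_7$, Wenzl showed that one more generator suffices \cite{W1}. In all these cases the weight spaces are one-dimensional. Millson and Toledano Laredo studied the analogous question for Casimir operators acting on weight spaces, and found many negative answers \cite{MTL}.

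Here we treat every $\g$ and every finite family of highest weights, regular or not, when each weight is repeated sufficiently many times. We show that the intermediate Casimirs then generate the centralizer (Theorem \ref{th:all}). One case is left open, namely $\g=F_4$ with all weights proportional to the highest root. We also give necessary and sufficient conditions, with no exception, for the Casimirs on pairs of factors to be enough and for the quadratic ones to be enough (Theorem \ref{th:class}). Our method does not give an explicit bound on the number of repetitions.

The main step is a reduction to a Levi subalgebra. As in the construction of Faddeev, Reshetikhin and Takhtajan \cite{FRT} (see also \cite{Tan}), the commutant of the Casimirs is dual to a graded piece of the coordinate ring of a scheme of matrices. By equivariance, it is enough to study this scheme near one point, in the coordinates used for group compactifications \cite{DP,Tim}. There, a point of the scheme is governed by an endomorphism of the nilradical $\fn^-$ of a parabolic subalgebra. The problem for arbitrary representations of $\g$ is thus replaced by the same problem for the small representation $\fn^-/[\fn^-,\fn^-]$ of the Levi subalgebra. This second problem must be solved for any number of factors.

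The paper is organized as follows. The results are stated in Section \ref{sec:gen}, and the reduction is carried out in Section \ref{sec:red}. The small representations are treated in Section \ref{sec:quad} with quadratic Casimirs and in Section \ref{sec:high} with higher Casimirs. The positive statements are proved in Section \ref{sec:pos} and the negative ones in Section \ref{sec:neg}. Section \ref{sec:app} contains applications to braid groups and to the equations of group compactifications. We close with some open questions.

\section{Intermediate Casimirs and centralizers}\label{sec:gen}

\subsection{The Lie algebra $\g$ and its irreducible representations}

Let $\g$ be a complex simple Lie algebra of rank $r$, and $G$ the corresponding simply connected group. We number the simple roots $\alpha_1,\dots,\alpha_r$ as in Bourbaki and fix an invariant form $(\,,)$ which is positive on the roots. The Cartan element dual to a weight $\lambda$ is $h_\lambda$. For $\alpha>0$, the root vectors $e_\alpha,f_\alpha$ are normalized by $(e_\alpha,f_\alpha)=1$.

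The irreducible representation of highest weight $\lambda$ is $V_\lambda$, with highest weight vector $v_\lambda$. It carries a symmetric bilinear form with $\langle v_\lambda,v_\lambda\rangle=1$ whose transposition satisfies $e_\alpha^T=f_\alpha$.

\subsection{Intermediate Casimirs}

Let $\VV$ be a tensor product of irreducible representations, whose factors we call \emph{sites}. Its centralizer is $\cC=\End_\g(\VV)$. The space $L_\nu$ of highest weight vectors of weight $\nu$ is a simple $\cC$-module or zero.

Let $z$ be in the centre of $U(\g)$ and let $I$ be a set of sites. The \emph{intermediate Casimir} $z_I\in\cC$ is the action of $z$ on the tensor product of the sites in $I$. For fixed $I$, the $z_I$ span the same space as the isotypic projectors of this tensor product. For the quadratic Casimir, $z_I$ is a constant plus $2\sum_{s<t\in I}\Omega_{st}$, where $\Omega\in\g\otimes\g$ is the invariant tensor.

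Let $\cA^{(p)}$ be the algebra generated by the $z_I$ with $|I|\le p$, and $\Aq$ the algebra generated by the $\Omega_{st}$. Then
\[
\Aq\subset\cA^{(2)}\subset\cA^{(3)}\subset\dots\subset\cA^{(\infty)}\subset\cC .
\]
These algebras are stable under the Hermitian adjoint. Hence they are semisimple and determined by their commutants. The commutant of $\cC$ is the linear span of $G$.

\subsection{Main results}

Fix a family $\Lambda=(\lambda_1,\dots,\lambda_\ell)$ of non-zero dominant weights. For a root $\beta$, put $\bc(\beta)=((\lambda_1,\beta),\dots,(\lambda_\ell,\beta))$. Split the nodes of the Dynkin diagram into
\[
S=\{j \mid \bc(\alpha_j)\neq0\},\qquad J=\{i\mid \bc(\alpha_i)=0\}.
\]
Fix also a tensor product $W$, possibly empty, of irreducible representations whose highest weights are orthogonal to $\alpha_i$ for all $i\in J$. If $J=\emptyset$, these representations are arbitrary. For $\bn=(n_1,\dots,n_\ell)$ we consider
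\[
\VV_\bn=V_{\lambda_1}^{\otimes n_1}\otimes\dots\otimes V_{\lambda_\ell}^{\otimes n_\ell}\otimes W .
\]
The words ``for large $\bn$'' mean: whenever all the $n_x$ exceed a constant depending on $\g$, $\Lambda$ and $W$.

\begin{thm}\label{th:all}
Assume that $(\g,S)\neq(F_4,\{1\})$. For large $\bn$, the intermediate Casimirs generate the centralizer of $\VV_\bn$, that is, $\cA^{(\infty)}=\cC$. If $\g=\fsl_m$, then $\cA^{(3)}=\cC$ for large $\bn$.
\end{thm}

\begin{definition}
For $j\in S$, let $D_j$ be the connected component of $j$ in the subdiagram with nodes $J\cup\{j\}$. The family $\Lambda$ is \emph{unbranched} if each marked diagram $(D_j,j)$ is isomorphic to one of
\begin{equation}\label{eq:list}
\begin{gathered}
(A_m,1),\quad (B_m,1),\quad (B_m,m),\quad (C_m,1),\quad (C_m,m-1),\\
(F_4,3),\quad (F_4,4),\quad (G_2,1),\quad (G_2,2).
\end{gathered}
\end{equation}
It is \emph{separated} if the vectors $\bc(\alpha_j)$, $j\in S$, are pairwise distinct.
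\end{definition}

\begin{thm}\label{th:class}
\begin{enumerate}
\item If $\Lambda$ is unbranched, then $\cA^{(2)}=\cC$ for large $\bn$. If $\Lambda$ is unbranched and separated, then $\Aq=\cC$ for large $\bn$.
\item Let $W$ be empty and $n_x>r$ for all $x$. If $\Lambda$ is not unbranched, then $\cC$ is not generated by the centralizers of the pairs of sites. If $\Lambda$ is not separated, then $\cC$ is not generated by the $\Omega_{st}$ and the permutations of equal sites.
\end{enumerate}
\end{thm}

For example, the quadratic Casimirs generate the centralizer of the large tensor powers of a fundamental representation exactly when its node appears in \eqref{eq:list}. The family of all the fundamental weights is always unbranched and separated. So the centralizer of \emph{any} tensor product of irreducible representations becomes generated by quadratic Casimirs once enough copies of the fundamental representations are added.

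The proof of Theorem \ref{th:all} uses the following result, in which the number of sites is not restricted.

\begin{thm}\label{th:min}
Let $\g$ be simply-laced. Let $V_\kappa$ be any irreducible representation and let $N_1,\dots,N_k$ be minuscule representations. Then $\cA^{(\infty)}=\cC$ on $V_\kappa\otimes N_1\otimes\dots\otimes N_k$.
\end{thm}

\section{Reduction to a Levi subalgebra}\label{sec:red}

In this section $\cA$ is $\Aq$ or $\cA^{(p)}$, with $2\le p\le\infty$. We write $V_x$, $v_x$, $h_x$ for $V_{\lambda_x}$, $v_{\lambda_x}$, $h_{\lambda_x}$.

Let $\g=\fn^-\oplus\fl\oplus\fn^+$ be the decomposition in which the Levi subalgebra $\fl$ has simple roots $\alpha_i$, $i\in J$. Let $N^-$, $L$, $N^+$ be the corresponding groups. For $j\in S$, let $\Delta_j$ be the set of roots with coefficient $1$ on $\alpha_j$ and $0$ on the other nodes of $S$. Put
\[
M_j=\operatorname{span}\{f_\beta\mid\beta\in\Delta_j\}.
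\]
Recall that $M_j$ is a simple $L$-module of highest weight $-\alpha_j$. The $M_j$ generate $\fn^-$, and $[\fn^-,\fn^-]$ is spanned by the remaining root vectors of $\fn^-$.

\subsection{The commutant as a space of polynomials}

Choose $d\geq(\dim V_x)^2$ for all $x$. Introduce generic matrices $a_{x,i}\in\End(V_x)$ for $1\le i\le d$, and one generic matrix for each site of $W$. Let $\cR$ be the commutative ring of polynomials in their entries, modulo the relations
\begin{equation}\label{eq:rel}
[\,m_1\otimes\dots\otimes m_k\,,\ z_{\{1,\dots,k\}}\,]=0 .
\end{equation}
Here $m_1,\dots,m_k$ are any of the generic matrices, with repetitions allowed. The Casimir $z$ is arbitrary and $k\le p$ if $\cA=\cA^{(p)}$, while $z$ is quadratic if $\cA=\Aq$. In all cases $[m_1\otimes m_2,\Omega]=0$.

For a commutative algebra $B$, a \emph{$B$-point} is a collection of matrices with entries in $B$ satisfying \eqref{eq:rel}. The set of $B$-points is stable under transposition and under left and right multiplication by $G(B)$.

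Let $\Gamma$ be the set of $\CC$-points whose matrices are scalar multiples of one and the same element of $G$. Let $\cK\subset\cR$ be the ideal of elements vanishing on $\Gamma$. We denote by $\cR_\bn$ and $\cK_\bn$ the parts of degree $n_x$ in $(a_{x,1},\dots,a_{x,d})$ for each $x$, and of degree one in each matrix attached to $W$.

\begin{lem}\label{lem:K}
If $\cK_\bn=0$, then $\cA=\cC$ on $\VV_\bn$.
\end{lem}

\begin{proof}
Let $\cA'\supset\cC'$ be the commutants. Put $\mathfrak S=\prod_x\mathfrak S_{n_x}$ and $E=\bigotimes_x(\CC^d)^{\otimes n_x}$. The polynomials of the given degree form the space of coinvariants $(\End(\VV_\bn)^*\otimes E)_{\mathfrak S}$. The relations \eqref{eq:rel} in this degree come from the linear forms vanishing on $\cA'$. Hence $\cR_\bn=((\cA')^*\otimes E)_{\mathfrak S}$, and its subspace $((\cA'/\cC')^*\otimes E)_{\mathfrak S}$ lies in $\cK_\bn$.

The $\mathfrak S$-module $\cA'/\cC'$ is a subquotient of $\End(\VV_\bn)$. Its constituents are therefore labelled by Young diagrams with at most $d$ rows, and they all occur in $E$. Thus $\cK_\bn=0$ forces $\cA'=\cC'$.
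\end{proof}

\subsection{Normalized points}

Write $a_x=a_{x,1}$. A $B$-point is \emph{normalized} if $a_xv_x=a_x^Tv_x=v_x$ for all $x$.

\begin{lem}\label{lem:cell}
A $B$-point with $\langle v_x,a_xv_x\rangle=1$ for all $x$ can be written $u\,y\,u'$, with $u\in N^-(B)$, $u'\in N^+(B)$ and $y$ normalized.
\end{lem}

\begin{proof}
The eigenspace of $\Omega$ in $V_x\otimes V_{x'}$ for the eigenvalue $(\lambda_x,\lambda_{x'})$ is the component $V_{\lambda_x+\lambda_{x'}}$. So $a_xv_x\otimes a_{x'}v_{x'}$ lies in this component, for all $x,x'$. By a theorem of Kostant (see \cite[\S3.5]{BK}), these quadratic equations define the flag variety $G/LN^+$ as a closed subscheme of $\prod_x\mathbb P(V_x)$. Our hypothesis places the point in the big cell. Hence $a_xv_x=uv_x$ for all $x$, with $u\in N^-(B)$. In the same way $a_x^Tv_x=(u')^Tv_x$ with $u'\in N^+(B)$. Multiplying by $u^{-1}$ on the left and $(u')^{-1}$ on the right gives a normalized point.
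\end{proof}

\begin{lem}\label{lem:A}
For a normalized $B$-point, there is a Lie algebra endomorphism $A$ of $\fn^-\otimes B$ such that every matrix $m$ of the point satisfies
\begin{equation}\label{eq:A}
m\,f=(Af)\,m\qquad(f\in\fn^-).
\end{equation}
Each $m$ multiplies the highest weight vector of its representation by an element of $B$. For each $\bc$, the map $A$ preserves $\bigoplus_{\bc(\alpha_j)=\bc}M_j\otimes B$.
\end{lem}

\begin{proof}
Apply the identity $\Omega(a_x\otimes m)=(a_x\otimes m)\Omega$ to $w\otimes\,\cdot\,$, and pair the first factor with $v_x$. Since $a_x^Tv_x=v_x$, we get
\[
\langle v_x,w\rangle\,h_xm+\sum_{\alpha>0}\langle f_\alpha v_x,a_xw\rangle\,f_\alpha m
=\langle v_x,w\rangle\,mh_x+\sum_{\alpha>0}\langle f_\alpha v_x,w\rangle\,mf_\alpha .
\]
For $w=v_x$, this says that $m$ commutes with $h_x$. The top eigenspace of $\sum_xh_x$ in each of our representations is the highest weight line, so $m$ preserves this line. For $w=f_\beta v_x$ with $(\lambda_x,\beta)>0$, we obtain \eqref{eq:A} for $f=f_\beta$, where
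\begin{equation}\label{eq:Aab}
Af_\beta=\sum_\alpha A_{\alpha\beta}f_\alpha,\qquad
A_{\alpha\beta}=\frac{\langle f_\alpha v_x,a_xf_\beta v_x\rangle}{(\lambda_x,\beta)} .
\end{equation}

The map $f\mapsto(fv_1,\dots,fv_\ell)$ is injective on $\fn^-$. Hence $Af$ is determined by the equations $(Af)v_{x'}=a_{x'}fv_{x'}$ for all $x'$, and it does not depend on the choice of $x$. These equations and \eqref{eq:A} also show that $A[f,f']=[Af,Af']$ and $A[h_x,f]=[h_x,Af]$. In particular $A_{\alpha\beta}=0$ unless $\bc(\alpha)=\bc(\beta)$.

It then follows from \eqref{eq:Aab} that the transposed point gives the transposed matrix $(A_{\beta\alpha})$. Both matrices preserve $[\fn^-,\fn^-]$. Therefore $A$ preserves the complement $\bigoplus_jM_j$, and the last claim follows.
\end{proof}

Let $\Omega^\fl$ be the invariant tensor of $\fl$. When $A$ preserves $M_j\otimes B$, we write $A_j$ for its restriction.

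\begin{lem}\label{lem:levi}
Consider a normalized $B$-point. Assume that $\cA\ne\Aq$ or that $\Lambda$ is separated.
\begin{enumerate}
\item $A$ preserves each $M_j\otimes B$.
\item $A_i\otimes A_j$ commutes with $\Omega^\fl$ for all $i,j\in S$.
\item If $\cA=\cA^{(\infty)}$, each $A_{j_1}\otimes\dots\otimes A_{j_k}$ commutes with the $L$-isotypic projectors of $M_{j_1}\otimes\dots\otimes M_{j_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\in S$ choose $x$ with $(\lambda_x,\alpha_j)>0$. For $f\in M_j$ put
\[
y(f)=v_x\otimes fv_x-fv_x\otimes v_x .
\]
The map $y$ is injective, and $L$-equivariant up to the character $2\lambda_x$. Its image is killed by $\fn^+$, because $\fn^+fv_x\subset\CC v_x$. Thus $y(M_j)$ lies in the isotypic component of weight $2\lambda_x-\alpha_j$. By \eqref{eq:A} we have $(a_x\otimes a_x)y(f)=y(Af)$.

If $\Lambda$ is separated, (1) is contained in Lemma \ref{lem:A}. Otherwise $a_x\otimes a_x$ preserves the isotypic components of $V_x\otimes V_x$. These distinguish the $M_j$ having the same $\bc(\alpha_j)$, and (1) follows.

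Now $y^{\otimes k}$ embeds $M_{j_1}\otimes\dots\otimes M_{j_k}$ in the $\fn^+$-invariants of a product of $2k$ sites. It intertwines $A_{j_1}\otimes\dots\otimes A_{j_k}$ with a tensor product of matrices $a_x$. It sends the $L$-isotypic component of highest weight $\gamma$ into the $\g$-isotypic component of highest weight $\gamma+\chi$, for a fixed character $\chi$ of $L$. This gives (3).

For $k=2$, the quadratic Casimir of the four sites acts on the image by $(\gamma+\chi,\gamma+\chi+2\rho)$. The weights $\gamma$ differ by roots of $\fl$, so this operator is $2\Omega^\fl$ plus a constant. This gives (2).
\end{proof}

\subsection{The criterion}

\begin{prop}\label{prop:crit}
Suppose that, for every $B$ and every normalized $B$-point, $A$ preserves each $M_j\otimes B$ and
\begin{equation}\label{eq:crit}
\bigotimes_{j\in S}A_j^{\otimes k_j}\quad\text{commutes with}\quad
\End_L\Bigl(\bigotimes_{j\in S}M_j^{\otimes k_j}\Bigr)\quad\text{for all }k_j\ge0 .
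\end{equation}
Then $\cA=\cC$ on $\VV_\bn$ for large $\bn$.
\end{prop}

\begin{proof}
Let $B_0$ be the quotient of $\cR$ by the normalization conditions. We first show that an element $F\in B_0$ vanishing on the normalized points of $\Gamma$ is zero.

Our representations are generated under $\fn^-$ by their highest weight vectors, and $\fn^-$ is generated by the $M_j$. By Lemma \ref{lem:A}, $F$ is therefore a polynomial in the entries of the $A_j$ and in the scalars $\tau_m$ by which the matrices $m\ne a_1,\dots,a_\ell$ act on their highest weight vectors.

Every $l\in L$ gives normalized points of $\Gamma$ with $A=\operatorname{Ad}(l)$ and with arbitrary values of the $\tau_m$. The centre of $L$ rescales the $M_j$ independently. So we may assume that $F$ is a polynomial in the $A_j$ only, homogeneous of degree $k_j$ in $A_j$, which vanishes on $L$. It is then a linear form in $\bigotimes_jA_j^{\otimes k_j}$ vanishing on the linear span of $L$. This span is the commutant of $\End_L(\bigotimes_jM_j^{\otimes k_j})$. Hence $F=0$ by \eqref{eq:crit}.

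Next let $F\in\cK$ be multihomogeneous, and put $\delta=\prod_x\langle v_x,a_xv_x\rangle$. The function $(u,y,u')\mapsto F(uyu')$ on $N^-\times\operatorname{Spec}B_0\times N^+$ vanishes when $y\in\Gamma$, so it is zero. By Lemma \ref{lem:cell}, $F$ vanishes modulo the relations $\langle v_x,a_xv_x\rangle=1$. This means that $F$ is killed by a power of $\delta$.

The sum $\bigoplus_\bn\cK_\bn$ is a finitely generated multigraded module over the polynomial ring in the $a_{x,i}$. Its support is a closed subset of
\[
\prod_{x}\mathbb P\bigl(\End(V_x)\otimes\CC^d\bigr),
\]
stable under $G\times G\times GL_d^{\,\ell}$. If it were not empty, it would contain the unique closed orbit of this group. This orbit contains the point where $a_x$ is the projector on $v_x$ and $a_{x,i}=0$ for $i>1$. But $\delta\ne0$ at this point, whereas $\delta$ vanishes on the support. So the support is empty and $\cK_\bn=0$ for large $\bn$. We conclude with Lemma \ref{lem:K}.
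\end{proof}

\section{Small representations and quadratic Casimirs}\label{sec:quad}

\begin{prop}\label{prop:quad}
We have $\Aq=\cC$ on any tensor product whose sites are taken from one of the following lists:
\begin{enumerate}
\item[(a)] the irreducible representations of $\fsl_2$;
\item[(b)] the vector representation of $\fsl_m$ and its dual;
\item[(c)] the vector representation of $\fso_{2m+1}$, or that of $\fsp_{2m}$;
\item[(d)] the spin representation of $\fso_7$;
\item[(e)] the spin and vector representations of $\fso_5$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case the product of two sites is multiplicity free, and $\Omega$ has distinct eigenvalues on its components. So $\Aq$ contains the centralizers of all pairs of sites, and in particular the permutations of equal sites.

Case (a) is proved in \cite{CGPV}: the centralizer of $\fsl_2$ in $U(\fsl_2)^{\otimes n}$ is generated by the Casimirs of the factors and the $\Omega_{st}$. Cases (b) and (c) are classical: the centralizer is generated by transpositions and contractions \cite{Brauer,Koike}.

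Case (d) is the classical form of a result of \cite{W2}; here is a short argument. The endomorphisms of the spin representation form the even part of the Clifford algebra $\mathrm{Cl}$ of $\CC^7$, on which $-1\in O_7$ acts trivially. So each element of $\cC$ lifts to an $O_7$-invariant of $\mathrm{Cl}^{\otimes k}$. By Weyl's first fundamental theorem and induction on the degree, these invariants are generated by the two-site elements $\sum_a\gamma_a^{(s)}\gamma_a^{(t)}$.

For (e), let $\Sigma=V_{(1/2,1/2)}$ and $U=V_{(1,0)}$, in orthonormal coordinates, and consider $\Sigma^{\otimes a}\otimes U^{\otimes b}$. If $a=0$ or $b=0$ we are in case (c). We take $a,b\ge1$ and use induction on $b$. We must show that the non-zero $L_\nu$ are simple and pairwise non-isomorphic $\Aq$-modules.

Let $e$ be the projector of one pair $\Sigma\otimes U=V_{(3/2,1/2)}\oplus\Sigma$ on $\Sigma$. Its image is $\Sigma^{\otimes a}\otimes U^{\otimes(b-1)}$, and $e\Aq e$ contains all the quadratic Casimirs of this product. By induction, the non-zero $eL_\nu$ are simple and pairwise non-isomorphic $e\Aq e$-modules.

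Suppose that a non-zero submodule of $L_\nu$ is killed by $e$. It is then killed by all the conjugates of $e$ under permutations of equal sites. So the sum of the $\Omega_{st}$ over the pairs $(\Sigma,U)$ acts on it by $ab/2$. On $V_\nu\subset V_\kappa\otimes V_{\kappa'}$, with $V_\kappa\subset\Sigma^{\otimes a}$ and $V_{\kappa'}\subset U^{\otimes b}$, this sum is at most
\[
(\kappa,\kappa')\le\kappa_1(\kappa_1'+\kappa_2')\le ab/2 .
\]
Equality requires $\nu=\kappa+\kappa'$, $\kappa_1=a/2$, $\kappa'_1+\kappa'_2=b$ and $(\kappa_1-\kappa_2)\kappa'_2=0$. Hence $\nu_1=a/2+b$ or $\nu_1+\nu_2=a+b$. In the first case, $L_\nu$ is a multiplicity space of $(\CC^2)^{\otimes a}$, and $\mathfrak S_b$ acts trivially. In the second case the roles of $a$ and $b$ are exchanged. These $L_\nu$ are simple and pairwise non-isomorphic $\mathfrak S_a\times\mathfrak S_b$-modules.

For any other $\nu$, no summand of $L_\nu$ is killed by $e$ and $eL_\nu$ is simple, so $L_\nu$ is simple. Finally, two isomorphic $L_\nu$ are either both killed by $e$ or both not killed by $e$. In either case they have the same $\nu$.
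\end{proof}

\section{Small representations and higher Casimirs}\label{sec:high}

\subsection{Symmetric powers}

\begin{prop}\label{prop:sym}
For $\fsl_m$, we have $\cA^{(\infty)}=\cC$ on any tensor product of symmetric powers of the vector representation and of its dual.
\end{prop}

\begin{proof}
Let $X_s$ be the $m\times m$ matrix of the generators of $\mathfrak{gl}_m$ acting on the site $s$. Filter $\End(\VV)$ by the degree in their entries. The associated graded algebra is commutative. In it the $2\times2$ minors of each $X_s$ vanish, since the entries of $X_s$ have the form $\pm\xi_i\partial_j$.

The invariants of matrices are generated by the traces of words \cite{Pro}, and $\tr(XPXQ)=\tr(XP)\tr(XQ)$ when $X$ has rank at most one. So every element of $\cC$ of degree at most $p$ is a polynomial in the elements
\[
T(s_1,\dots,s_q)=\tr(X_{s_1}\cdots X_{s_q}),\qquad q\le p,\quad s_1,\dots,s_q\text{ distinct}.
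\]

Assume by induction that those with $q<p$ lie in $\cA^{(\infty)}$, and let $|I|=p$. Expand the intermediate Casimir $\tr\bigl((\sum_{s\in I}X_s)^p\bigr)$. The words with a repeated letter are polynomials in shorter traces. Hence the sum of the $T(s_1,\dots,s_p)$ over all the orderings of $I$ lies in $\cA^{(\infty)}$. This is enough if $p\le2$. For $p\ge3$ we have
\[
[\,T(s_1,s_2),T(s_2,s_3,\dots,s_p)\,]=\pm\bigl(T(s_1,s_2,s_3,\dots,s_p)-T(s_2,s_1,s_3,\dots,s_p)\bigr).
\]
By cyclicity, all the orderings are congruent modulo $\cA^{(\infty)}$. So each of them lies in $\cA^{(\infty)}$.
\end{proof}

\subsection{Minuscule representations}

In this subsection $\g$ is simply-laced and $(\alpha,\alpha)=2$. The weights of a minuscule representation $N$ form one Weyl orbit, have multiplicity one, and satisfy $(\beta,\alpha)\in\{0,\pm1\}$ for all roots $\alpha$. The product $V_\mu\otimes N$ is the direct sum of the $V_{\mu+\beta}$ with $\mu+\beta$ dominant. We write $\gamma^+$ for the dominant conjugate of a weight $\gamma$.

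\begin{lem}\label{lem:two}
Let $N,N'$ be minuscule, and let $H$ be the space of highest weight vectors of weight $\nu$ in $V_\kappa\otimes N\otimes N'$. An endomorphism $T$ of $H$ commuting with the isotypic projectors of the three pairs of sites is a scalar.
\end{lem}

\begin{proof}
Put $\sigma=\nu-\kappa$. The weight space $(N\otimes N')[\sigma]$ has a basis $n_\beta\otimes n'_{\sigma-\beta}$, indexed by a set $\mathcal B$ of weights $\beta$. We order $\mathcal B$ by dominance.

\emph{Step 1: description of $H$.} Taking the coefficient of $v_\kappa$ identifies $H$ with the subspace of $(N\otimes N')[\sigma]$ killed by all $e_{\alpha_i}^{(\kappa,\alpha_i)+1}$ \cite{PRV}. This identification commutes with $\End_\g(N\otimes N')$. The weights of $N\otimes N'$ have products at most $2$ with the roots. So the $i$-th condition is empty unless $i$ belongs to
\[
K=\{i\mid(\kappa,\alpha_i)=(\nu,\alpha_i)=0\}.
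\]
Thus $H$ consists of the invariants of weight $\sigma$ of the semisimple subalgebra $\g_K$ with simple roots $\alpha_i$, $i\in K$.

The weight vectors of $N$ or $N'$ in a given coset of the root lattice of $\g_K$ span a simple $\g_K$-module, which is minuscule on each simple ideal where it is non-trivial. If a coset $C$ meets $\mathcal B$, the modules attached to $C$ in $N$ and to $\sigma-C$ in $N'$ are dual to each other. Therefore $H=\bigoplus_CH_C$, where $H_C$ is a line spanned by a vector whose support is exactly $C\cap\mathcal B$.

\emph{Step 2: $T$ preserves each $H_C$.} The isotypic projectors of $V_\kappa\otimes N$ split $H$ into lines, which are preserved by $T$. The line attached to $V_{\kappa+\beta}$ is spanned by $n_\beta\otimes n'_{\sigma-\beta}$ plus terms indexed by weights lower than $\beta$. Hence $T$ preserves the vectors of $H$ supported in any given lower set of $\mathcal B$. Using $V_\kappa\otimes N'$, the same holds for upper sets. Now $C\cap\mathcal B$ is convex for the dominance order, so it is the intersection of a lower set and an upper set. Hence $T$ preserves $H_C$.

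\emph{Step 3.} Suppose that $\mathcal B\neq\emptyset$, and apply Step 1 with $\kappa=0$ and $\nu=\sigma^+$. Since $N\otimes N'$ is multiplicity free, there is exactly one coset. So $V_{\sigma^+}$ occurs once, and its highest weight vector has full support. By the Weyl group symmetry, the weight space of weight $\sigma$ in $V_{\sigma^+}$ is spanned by a vector $w$ with support $\mathcal B$.

The extremal vector $w$ is $\g_K$-invariant, so $w\in H$. It spans the image in $H$ of the projector on $V_{\sigma^+}$, so it is an eigenvector of $T$. It has a non-zero component in every $H_C$. Therefore $T$ is a scalar.
\end{proof}

The next lemma extends Ryser's interchange theorem for matrices of zeros and ones \cite{Ry}.

\begin{lem}\label{lem:ryser}
Let $(\beta_s)$ and $(\beta'_s)$ be two sequences of weights of minuscule representations $N_1,\dots,N_k$, with the same sum. They are connected by moves which change two terms and preserve the sum.
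\end{lem}

\begin{proof}
Put $\delta_s=\beta'_s-\beta_s$ and suppose that $\delta_s\ne0$ for some $s$. Two distinct conjugate weights do not lie in a common closed chamber. So there is a root $\alpha$ with $(\beta_s,\alpha)=-1$ and $(\beta'_s,\alpha)=1$. Since $\sum_t\delta_t=0$, there is $t$ with $(\delta_t,\alpha)<0$. Then $(\beta_t,\alpha)=1$ or $(\beta'_t,\alpha)=-1$.

In the first case, replace $(\beta_s,\beta_t)$ by $(\beta_s+\alpha,\beta_t-\alpha)$. In the second, replace $(\beta'_s,\beta'_t)$ by $(\beta'_s-\alpha,\beta'_t+\alpha)$. The sum of the $(\delta_u,\delta_u)$ changes by $2(\delta_t,\alpha)<0$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
The algebra $\cA^{(\infty)}$ contains the isotypic projectors of the whole product. So it suffices to show that every $\cA^{(\infty)}$-endomorphism $T$ of $L_\nu$ is a scalar. This is clear for $k\le1$, and it is Lemma \ref{lem:two} for $k=2$. Let $k\ge3$. By induction, $\cA^{(\infty)}$ contains the centralizer of each product obtained by omitting some of the $N_s$.

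Omit $N_s$. Under the corresponding centralizer, $L_\nu$ is a sum of pairwise non-isomorphic simple modules, labelled by highest weights $\mu$ of the remaining product. Hence $T$ acts on each of them by a scalar $\theta_s(\mu)$.

Let $\beta=(\beta_1,\dots,\beta_k)$ be a sequence of weights of the $N_s$ with sum $\nu-\kappa$. For $R\subset\{1,\dots,k\}$ put $\mu_R=(\kappa+\sum_{s\in R}\beta_s)^+$. We claim that
\begin{equation}\label{eq:step}
V_{\mu_{R\cup\{s\}}}\subset V_{\mu_R}\otimes N_s\qquad(s\notin R).
\end{equation}
Indeed, $\mu_{R\cup\{s\}}$ is conjugate to $\mu_R+\gamma$ for some weight $\gamma$ of $N_s$. We may take $\gamma$ dominant for the stabilizer of $\mu_R$, and then $\mu_R+\gamma$ is dominant.

By \eqref{eq:step}, the scalar $\theta_s((\nu-\beta_s)^+)$ is defined. Every $\theta_s(\mu)$ is obtained in this way, by following a path from $\kappa$ to $\nu$ in the Bratteli diagram with $N_s$ added last.

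Now omit two sites $s,t$, and let $R$ be the set of the other indices. The part of $L_\nu$ labelled by $\mu_R$ is the tensor product of a simple module over the centralizer of the remaining sites with $\Hom_\g(V_\nu,V_{\mu_R}\otimes N_s\otimes N_t)$. The map $T$ acts on the second factor only, and by Lemma \ref{lem:two} it acts by a scalar. By \eqref{eq:step}, this scalar is equal to both $\theta_s((\nu-\beta_s)^+)$ and $\theta_t((\nu-\beta_t)^+)$.

So $\theta_s((\nu-\beta_s)^+)$ is a number $\theta(\beta)$ independent of $s$. It is determined by any single term of $\beta$. Since $k\ge3$, it is unchanged by the moves of Lemma \ref{lem:ryser}. Hence it is constant, and $T$ is a scalar.
\end{proof}

\section{Generation of the centralizer}\label{sec:pos}

We prove Theorem \ref{th:all} and the first part of Theorem \ref{th:class} by checking \eqref{eq:crit}.

The simple ideals $\fs$ of $\fl$ correspond to the connected components of $J$. Each $M_j$ is an outer tensor product of simple modules over these ideals. Its highest weight has label $-2(\alpha_j,\alpha_i)/(\alpha_i,\alpha_i)$ on the node $i\in J$. In particular, $\fs$ acts non-trivially on $M_j$ exactly when $j$ is adjacent to it. The algebra $\End_L(\bigotimes_jM_j^{\otimes k_j})$ is the tensor product of the corresponding centralizers of the ideals $\fs$. It is therefore enough to treat each $\fs$ separately.

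\subsection{Unbranched families}

Let $\Lambda$ be unbranched. Take $\cA=\cA^{(2)}$, or $\cA=\Aq$ if $\Lambda$ is also separated.

From \eqref{eq:list} we read that, for each $\fs$, the non-trivial $\fs$-modules occurring in the $M_j$ all belong to one of the lists of Proposition \ref{prop:quad}. The lists (d) and (e) are needed only for $\g=F_4$, with $J=\{1,2,3\}$ and $J=\{2,3\}$ respectively. So it suffices to show that $A_i\otimes A_j$ commutes with the invariant tensor $\Omega^\fs$ of each ideal.

By Lemma \ref{lem:levi}, it commutes with $\Omega^\fl$, which is $\sum_\fs\Omega^\fs$ up to a constant. If $i\ne j$, at most one term of this sum is non-zero, because the Dynkin diagram is a tree. The same is true for $i=j$, unless $(D_j,j)$ is $(C_m,m-1)$ with $m\geq3$, or $(F_4,3)$.

In these two cases $M_j=\CC^a\otimes\CC^2$, for two ideals whose roots have different lengths. Up to a constant, $\Omega^\fl=uP+u'P'$, where $P,P'$ are the flips of the two factors and $u\ne u'$ are positive. The four numbers $\pm u\pm u'$ are distinct, so $P$ and $P'$ are polynomials in $\Omega^\fl$. This proves part (1) of Theorem \ref{th:class}.\qed

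\subsection{Arbitrary families}

Take $\cA=\cA^{(\infty)}$. By Lemma \ref{lem:levi}(3), the tensor products of the $A_j$ commute with all the intermediate Casimirs of each $\fs$. We must check that these generate the centralizer of $\fs$.

If $\g$ is simply-laced, the non-trivial $\fs$-modules occurring in the $M_j$ are minuscule, and Theorem \ref{th:min} applies.

Otherwise the Dynkin diagram is a path. If $\fs$ is of type $A$, the adjacent nodes are attached to its ends. The modules are then symmetric powers of the vector representation or of its dual, and Proposition \ref{prop:sym} applies. If $\fs$ is not of type $A$, we are in one of the cases (c), (d), (e) of Proposition \ref{prop:quad}, unless $\g=F_4$ and $J=\{2,3,4\}$. This is the excluded case. The first statement of Theorem \ref{th:all} is proved.\qed

\subsection{The case of $\fsl_m$}

Take $\g=\fsl_m$ and $\cA=\cA^{(3)}$. All the $\fs$-modules are in list (b) of Proposition \ref{prop:quad}. As for unbranched families, it only remains to consider $M_j=\CC^a\otimes\CC^b$ with $a,b\ge2$. We must show that $A_j\otimes A_j$ preserves the four components of $M_j\otimes M_j$.

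The two components of $S^2M_j$ are separated by $\Omega^\fl$. The two components of $\bigwedge^2M_j$ have highest weight vectors $f_{\alpha_j}\wedge f_{\alpha_j+\alpha_{j\pm1}}$. Choose $x$ with $(\lambda_x,\alpha_j)>0$. The injection
\[
\textstyle\bigwedge^2M_j\to\bigwedge^3V_x,\qquad f\wedge f'\mapsto v_x\wedge fv_x\wedge f'v_x ,
\]
is $L$-equivariant up to a character and intertwines $A_j\otimes A_j$ with $a_x^{\otimes3}$. It sends these two vectors to highest weight vectors for $\g$, with the distinct weights $3\lambda_x-2\alpha_j-\alpha_{j\pm1}$. Since $a_x^{\otimes3}$ preserves the isotypic components, $A_j\otimes A_j$ preserves both components of $\bigwedge^2M_j$. This completes the proof of Theorem \ref{th:all}.\qed

\section{Abelian ideals and obstructions}\label{sec:neg}

We prove part (2) of Theorem \ref{th:class}. The vectors used below are modelled on those attached by Kostant to commutative subalgebras \cite{Kos}. For exterior powers in type $A$, they correspond to cubic relations between minors found in \cite{BCV}.

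Let $W$ be empty and $n_x>r$ for all $x$. Let $\mu_s$ be the highest weight of the site $s$, and let $\mathbf v$ be the product of the highest weight vectors. Fix $j\in S$, and put $c_s=(\mu_s,\alpha_j)$ and $D=\{s\mid c_s>0\}$. Then $|D|>r$.

We call $I=\{\beta_1,\dots,\beta_k\}\subset\Delta_j$ an \emph{abelian ideal} if the sum of two of its elements is never a root, and if $\beta-\alpha_i\in I$ whenever $\beta\in I$, $i\in J$ and $\beta-\alpha_i$ is a root. For $\xi\in\CC^D$ and $\beta\in I$, put $f_\beta(\xi)=\sum_s\xi_sf_\beta^{(s)}$. These operators commute, and we obtain an injective map
\[
\iota_I:\ {\textstyle\bigwedge^k}\CC^D\to\VV_\bn,\qquad
\xi^1\wedge\dots\wedge\xi^k\mapsto\det\bigl(f_{\beta_a}(\xi^b)\bigr)\,\mathbf v .
\]

\begin{lem}\label{lem:ab}
\begin{enumerate}
\item The image of $\iota_I$ is stable under the centralizer of each pair of sites. The induced action on $\bigwedge^k\CC^D$ depends only on $j$ and $k$. For the $\Omega_{st}$ and the permutations of equal sites, it depends only on $\bc(\alpha_j)$ and $k$.
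\item Let $H=\{\xi\mid\sum_sc_s\xi_s=0\}$. Then $\iota_I(\bigwedge^kH)\subset L_\nu$, where $\nu=\sum_s\mu_s-\sum_{\beta\in I}\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider two sites $s,t$, write $v$ for both highest weight vectors, and let $f\in M_j$. The vectors $v\otimes v$ and $fv\otimes v+v\otimes fv$ lie in $V_{\mu_s+\mu_t}$. If $c_sc_t>0$, the vector
\[
w_f=c_s\,v\otimes fv-c_t\,fv\otimes v
\]
lies in the unique component $V_{\mu_s+\mu_t-\alpha_j}$. Indeed it is a highest weight vector for $f=f_{\alpha_j}$, and $M_j$ is a simple $L$-module. If $[f,f']=0$, the same component contains
\[
f\cdot w_{f'}-f'\cdot w_f=(c_s+c_t)(fv\otimes f'v-f'v\otimes fv).
\]

A two-site invariant operator acts on these two components by scalars $\theta_0$ and $\theta_1$. The vectors above show that its action on the image of the standard basis of $\bigwedge^k\CC^D$ is determined by $\theta_0,\theta_1,c_s,c_t$. For $\Omega$ we have $\theta_0=(\mu_s,\mu_t)$ and $\theta_1=\theta_0-c_s-c_t$. For a flip we have $\theta_0=1$ and $\theta_1=-1$. This proves (1).

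For $i\in J$, the element $e_{\alpha_i}$ replaces a row of the determinant by a multiple of another row. For $i\in S\setminus\{j\}$, it acts by zero for weight reasons. Finally, $e_{\alpha_j}$ removes the row of $\alpha_j$ and contracts with the linear form $\sum_sc_s\xi_s$. This proves (2).
\end{proof}

Suppose that we have two abelian ideals $I,I'$ of the same size $k\le r$, with different sums, on whose images a given set of operators acts in the same way. Then these operators do not generate $\cC$. Otherwise $\iota_{I'}\iota_I^{-1}$ would be $\cC$-linear, and would commute with the isotypic projectors of $\VV_\bn$. But $\bigwedge^kH\neq0$, so this map sends a non-zero vector of $L_\nu$ to $L_{\nu'}$ with $\nu'\ne\nu$.

If $\Lambda$ is not separated, take $I=\{\alpha_i\}$ and $I'=\{\alpha_j\}$, where $i\neq j$ in $S$ and $\bc(\alpha_i)=\bc(\alpha_j)$.

If $\Lambda$ is not unbranched, some $(D_j,j)$ is absent from \eqref{eq:list}. It then falls in one of the following four cases.
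\begin{itemize}
\item The node $j$ has two neighbours $a,b$ in $D_j$, and $\alpha_a,\alpha_b$ are not longer than $\alpha_j$. Take $I=\{\alpha_j,\alpha_j+\alpha_a\}$ and $I'=\{\alpha_j,\alpha_j+\alpha_b\}$.
\item $D_j$ is of type $D$ or $E$ and $j$ is an end node. Let $j=a_0,\dots,a_t$ be the path to the trivalent node, and let $a,b$ be the two other neighbours of $a_t$. Put $\beta_u=\alpha_{a_0}+\dots+\alpha_{a_u}$. Take $I=\{\beta_0,\dots,\beta_t,\beta_t+\alpha_a\}$ and $I'=\{\beta_0,\dots,\beta_t,\beta_t+\alpha_b\}$.
\item $(D_j,j)=(C_m,m)$ with $m\ge3$. To $\{2\epsilon_m,\epsilon_{m-1}+\epsilon_m\}$, add $2\epsilon_{m-1}$ for $I$ and $\epsilon_{m-2}+\epsilon_m$ for $I'$.
\item $(D_j,j)=(F_4,1)$. In terms of coefficients on the simple roots, add $1120$ for $I$ and $1111$ for $I'$ to the set $\{1000,1100,1110\}$.
\end{itemize}
In each case $I$ and $I'$ are abelian ideals of $\Delta_j$, of the same size $k\le r$ and with different sums. By Lemma \ref{lem:ab}, the proof of Theorem \ref{th:class} is complete.\qed

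\begin{rem}
For the smallest representations of $E_6$ and $E_7$, the ideals above have $4$ and $5$ elements. The obstruction thus appears on $5$ and $6$ sites, which are the tensor powers where Wenzl introduces his additional generator \cite{W1}.
\end{rem}

\section{Braid groups and group compactifications}\label{sec:app}

\subsection{Schur--Weyl duality with the braid group}

Let $q$ be an indeterminate. We work over $\CC(t)$, where $t$ is a root of $q$ such that the $R$-matrices are defined. Let $\VV^q_\bn$ be the $U_q(\g)$-module deforming $\VV_\bn$.

\begin{cor}
If $\Lambda$ is unbranched and separated, the pure braid group spans $\End_{U_q(\g)}(\VV^q_\bn)$ for large $\bn$. Otherwise, if $W$ is empty and all $n_x>r$, even the group of all braids preserving the sequence of highest weights does not span it.
\end{cor}

\begin{proof}
The quantum centralizer has the same dimension as $\cC$. Consider the standard lattice in $\VV^q_\bn$ over the local ring at $t=1$. If $\sigma$ is the standard generator of the pure braid group attached to a pair of sites, then $(\sigma-1)/(q-1)$ preserves this lattice. It specializes to a non-zero multiple of $\Omega$ acting on this pair. So the pure braid group spans a space of dimension at least $\dim\Aq$. The first claim follows from Theorem \ref{th:class}(1).

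By the Drinfeld--Kohno theorem \cite{Dr}, the action of the braids is equivalent, over formal power series, to the monodromy of the Knizhnik--Zamolodchikov connection. This monodromy has coefficients in the algebra generated by the $\Omega_{st}$ and the permutations of equal sites. The second claim follows from Theorem \ref{th:class}(2).
\end{proof}

\subsection{Equations of compactifications}

For $\lambda\ne0$, let $X_\lambda$ be the closure of the image of $G$ in $\mathbb P(\End V_\lambda)$. These are the simple compactifications studied in \cite{DP,Tim}.

\begin{cor}
The scheme $X_\lambda$ is cut out by quadrics if and only if the family $(\lambda)$ is unbranched.
\end{cor}

\begin{proof}
In degree $n$, the homogeneous coordinate ring of $X_\lambda$ is dual to the span of $G$ in $\End(V_\lambda^{\otimes n})$, which is the commutant of $\cC$. The quotient of the polynomial ring by the quadrics vanishing on $X_\lambda$ is dual, in degree $n$, to the commutant of the centralizers of the pairs of sites. The two rings agree in large degree exactly when these centralizers generate $\cC$ for large $n$. Now apply Theorem \ref{th:class}.
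\end{proof}

\section{Conclusion and perspectives}

The first fundamental theorem of \cite{CPV} extends to the other simple Lie algebras once the representations are repeated often enough. The Dynkin diagram decides whether the quadratic Casimirs, which generate the Racah algebras, are still sufficient.

Three questions are left open. The first is the case excluded from Theorem \ref{th:all}. By Proposition \ref{prop:crit}, it would follow from the equality $\cA^{(\infty)}=\cC$ on all the tensor powers of the representation $\bigwedge^3_0\CC^6$ of $\fsp_6$. The second is the size of the threshold on $\bn$. We do not know whether it can be bounded in terms of $\g$ only. The third is to find explicit defining relations between the generators obtained here. This would give, for every $\g$, the presentations sought in \cite{CPV}.

\end{document}
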